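# Optimal rates and saturation for one-bit polynomials in Bernstein form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güntürk and Li proved that a function of smoothness $s$ with $\|f\|_\infty<1$ can be approximated on compact subintervals of $(0,1)$, with error $O(n^{-s/2})$, by polynomials whose Bernstein coefficients of order $n$ are all $\pm1$. We show that the optimal rate is $(n\log n)^{-s/2}$. For analytic functions the optimal rate is $\exp(-\Theta(n^{1/3}))$. We also determine how the quantization error behaves near the endpoints. Finally, we prove that only rational constants can be approximated with error $\exp(-n^{1/3}\log^2 n)$ for all large $n$.

## 1. Introduction

Put $p_{n,k}(x)=\binom nk x^k(1-x)^{n-k}$ and $X=x(1-x)$. For $a\in\mathbb R^{n+1}$ let $P_a=\sum_{k=0}^n a_kp_{n,k}$. Throughout, $I\subset(0,1)$ is a compact interval of positive length. The uniform norms on $I$ and on $[0,1]$ are $\|\cdot\|_I$ and $\|\cdot\|$. The corresponding errors of best approximation by real polynomials of degree at most $m$ are $E_m(f;I)$ and $E_m(f)$. We study
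$$\mathcal E_n(f;I)=\min_{\sigma\in\{\pm1\}^{n+1}}\|f-P_\sigma\|_I .$$

### Previous results

Let $s\ge1$ be an integer, let $f^{(s-1)}$ be Lipschitz, and let $\|f\|<1$. Güntürk and Li [9], using the $\Sigma\Delta$ quantizers of [3, 8], proved that for large $n$ there are signs with
$$|f(x)-P_\sigma(x)|\lesssim n^{-s/2}+\min(1,X^{-s}n^{-s/2}). \tag{1}$$
For $s=1,2$ they obtained $X^{-s/2}$ in place of $X^{-s}$, and they asked whether this is possible for $s>2$. They extended (1) to several variables in [10]. To my knowledge these are the best previous upper bounds. The lower bound noted in [9] comes from metric entropy. That method gives only $n^{-s}$ for smoothness $s$ and $\exp(-C\sqrt n)$ for analytic classes.

### New results

**Theorem A (optimal rates).** Fix $0<\mu<1$ and $B>0$.

(i) Let $s>0$ and $l=\lceil s\rceil-1$. Let $\mathcal H^s$ be the class of $f\in C^l[0,1]$ with $\|f\|\le\mu$ and $|f^{(l)}(x)-f^{(l)}(x')|\le B|x-x'|^{s-l}$. For every $f\in\mathcal H^s$ and $n\ge2$ there are signs with
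$$|f(x)-P_\sigma(x)|\le C(n\log n)^{-s/2}+Ce^{-c(nX)^{1/3}}\qquad(0\le x\le1),$$
where $c,C>0$ depend only on $s,\mu,B$. Moreover, for every $I$,
$$\sup_{f\in\mathcal H^s}\mathcal E_n(f;I)\asymp(n\log n)^{-s/2}\qquad(n\to\infty).$$

(ii) Let $0<\beta\le1$ and $b>0$. Let $\mathcal G^\beta$ be the class of $f$ with $\|f\|\le\mu$ and $E_m(f)\le Be^{-bm^\beta}$ for all $m\ge0$. For every $I$,
$$-\log\sup_{f\in\mathcal G^\beta}\mathcal E_n(f;I)\asymp n^{\min\{\beta/(2-\beta),\,1/3\}}\qquad(n\to\infty).$$

By Bernstein's theorem, $\beta=1$ is the case of analytic functions. Theorem A rests on the next two results.

**Theorem B (quantization).** Let $0<\mu<1$.

(a) For every $n\ge1$ and $y\in[-\mu,\mu]^{n+1}$, an explicit one-pass algorithm produces signs with
$$|P_y(x)-P_\sigma(x)|\le10\exp\!\Big(-\tfrac1{20}\big((1-\mu)^2nX\big)^{1/3}\Big)\qquad(0\le x\le1).$$

(b) The exponent $(nX)^{1/3}$ is optimal at every scale. There is $C=C(\mu)$ such that, whenever $C/n\le t\le1/2$, some $y\in[-\mu,\mu]^{n+1}$ satisfies $\mathcal E_n(P_y;[t/2,t])\ge e^{-C(nt)^{1/3}}$.

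For an individual function, the error is governed by the point at which $E_m(f)$ first rises above a Gaussian. Define
$$\Omega_I(f;\lambda)=\sup\{E_m(f;I):\ m\ge0,\ E_m(f;I)>e^{-m^2/\lambda}\},\qquad \sup\emptyset=0,$$
and define $\Omega(f;\lambda)$ in the same way using $E_m(f)$.

**Theorem C (direct and inverse estimates).** Let $f\in C[0,1]$ with $\|f\|\le\mu$, where $0<\mu<1$. For every $n\ge1$ there are signs with
$$|f(x)-P_\sigma(x)|\le2\,\Omega(f;cn)+Ce^{-c(nX)^{1/3}}\qquad(0\le x\le1).$$
Conversely, $\mathcal E_n(f;I)\ge\frac12\Omega_I(f;Cn)$. Here $c,C>0$ depend only on $\mu$.

The last theorem shows that the exponent $1/3$ also limits individual functions.

**Theorem D (saturation).** For $f\in C(I)$ the following are equivalent.

1. $\mathcal E_n(f;I)\le\exp(-n^{1/3}\log^2n)$ for all large $n$.
2. There is $c>0$ such that $\mathcal E_n(f;I)\le e^{-cn}$ for all large $n$.
3. $f$ is a rational constant in $[-1,1]$.

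I do not know whether $\log^2n$ can be replaced by a large constant in Theorem D. Theorems A and B have no such loss.

### Tools

We use classical approximation theory [6], the two-constants theorem, Hoeffding's inequality, and the Chernoff bound
$$\Pr(|Z-nx|\ge u)\le2\exp\Big(-\frac{u^2}{2n\min(x,1-x)+u}\Big),\qquad Z\sim\mathrm{Bin}(n,x).\tag{2}$$
We also use the following two published results.

**Borwein–Erdélyi–Kós** [1, Theorem 5.1]. There is an absolute constant $c_0$ such that every polynomial $F$ with $|F(0)|=1$ and all coefficients of modulus at most $1$ satisfies
$$\max_{[1-\delta,1]}|F|\ge e^{-c_0/\delta}\qquad(0<\delta\le1).\tag{3}$$

**Dobrowolski** [7], in a weakened form. Let $\mathsf M$ denote Mahler measure and let $n\ge2$. Suppose $g\in\mathbb Z[z]$ is irreducible, $1\le\deg g\le n$, $g(0)\ne0$, and the roots of $g$ are not roots of unity. Then $\log\mathsf M(g)\ge c(\log n)^{-3}$, with $c>0$ absolute.

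We write $\Delta a_k=a_{k+1}-a_k$. The positive constants $c,C$ may change from line to line.

## 2. The Krawtchouk expansion

For $a\in\mathbb R^{n+1}$, $0<x<1$ and $0\le j\le n$, put
$$\hat a_j(x)=\binom nj^{-1/2}X^{j/2}\,\frac{P_a^{(j)}(x)}{j!}.$$
The expansion in Lemma 1 and bounds of type (5) are known from binomial approximation; see Roos [12]. We include proofs.

**Lemma 1.** (a) $\sum_j\hat a_j(x)^2\le\|a\|_\infty^2$.

(b) Let $Z$ be a sum of $n$ independent Bernoulli variables, possibly deterministic, with $\mathbb EZ=nx$. Put $\kappa=1-\operatorname{Var}Z/(nX)$. Then $\mathbb Ea_Z=\sum_j\gamma_j\hat a_j(x)$, where
$$\gamma_0=1,\qquad\gamma_1=0,\qquad|\gamma_j|\le\kappa^{j/2}\min\big(e^{j/2},\sqrt{n+1}\big).$$

*Proof.* Let $\Phi(\tau)=\mathbb Ea_{\xi_1+\dots+\xi_n}$, where the $\xi_i$ are independent Bernoulli variables with means $\tau_i$. This function is symmetric and affine in each variable. Hence
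$$\Phi(x+u_1,\dots,x+u_n)=\sum_j\alpha_je_j(u),$$
where $e_j$ is the $j$th elementary symmetric polynomial. Taking all $u_i$ equal gives $\alpha_j=\binom nj^{-1/2}X^{-j/2}\hat a_j(x)$.

For (a), take $u_i=\xi_i-x$, with independent Bernoulli $\xi_i$ of mean $x$. The left side is $a_{\xi_1+\dots+\xi_n}$. The $e_j(u)$ are orthogonal and $\mathbb Ee_j(u)^2=\binom njX^j$, which gives (a).

For (b), take $u_i=\tau_i-x$, so that $\gamma_j=\binom nj^{-1/2}X^{-j/2}e_j(u)$. We have $\sum u_i=0$ and $\sum u_i^2=n\kappa X$. By the AM–GM inequality,
$$\prod_i|1+zu_i|^2\le(1+\kappa X|z|^2)^n\qquad(z\in\mathbb C).$$
Cauchy's estimate gives $e_j(u)^2\le(\kappa X)^j(1+v)^nv^{-j}$ for all $v>0$. For $j\ge1$ and $v=j/n$, the factor $(1+v)^nv^{-j}$ is at most $e^j(n/j)^j\le e^j\binom nj$. Its infimum over $v$ is $\binom nj/p_{n,j}(j/n)$. This is at most $(n+1)\binom nj$, because $j$ is the mode of $\mathrm{Bin}(n,j/n)$. ∎

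The sequence $\Delta^ta\in\mathbb R^{n-t+1}$ represents the polynomial $\frac{(n-t)!}{n!}P_a^{(t)}$. Consequently
$$\widehat{(\Delta^ta)}_j(x)=X^{-t/2}\binom{t+j}{t}^{1/2}\binom nt^{-1/2}\hat a_{t+j}(x).\tag{4}$$
Use (4) at order $n+r$, with $t=r$ and $j=0$. By Lemma 1(a), if $\|a\|_\infty\le1$ then
$$\Big|\sum_k(\Delta^ra)_k\,p_{n,k}(x)\Big|\le X^{-r/2}\binom{n+r}r^{-1/2}.$$
Put $p(k)=p_{n,k}(x)$, extended by zero to $\mathbb Z$. Summing by parts and maximizing over $a$ gives
$$\|\Delta^rp\|_{\ell^1(\mathbb Z)}\le\Big(\frac r{nX}\Big)^{r/2}\qquad(r\ge1).\tag{5}$$
This is the variation bound asked for in [9].

For complex $z$, the Cauchy–Schwarz inequality gives
$$(|z|+|1-z|)^2\le\frac{|z|^2}x+\frac{|1-z|^2}{1-x}=1+\frac{|z-x|^2}X.\tag{6}$$

Coefficient growth of order $e^{m^2/n}$, with a polynomial prefactor, appears in Vinayak, Kong, Valiant and Kakade [14]. For the range $m^2\le cn$ see Taylor [13, Lemma 3.1]. We need a bound for all $m$ with no prefactor.

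**Lemma 2.** If $y\in\mathbb R^{n+1}$ and $g=P_y$ has degree at most $m$, where $1\le m\le n$, then $\|y\|_\infty\le e^{41m^2/n}\|g\|$.

*Proof.* Normalize so that $\|g\|=1$. Since $y_0=g(0)$ and $y_n=g(1)$, it suffices to bound $y_k$ for $0<k<n$. Put $x=k/n$.

Bernstein's ellipse inequality says that $|g(z)|\le e^{mG}$, where $G\ge0$ and $\cosh G=|z|+|1-z|$. By (6), $G\le\sinh G\le|z-x|/\sqrt X$. Cauchy's estimate on the circle of radius $j\sqrt X/m$ about $x$ gives
$$\frac{|g^{(j)}(x)|}{j!}\le\Big(\frac{em}{j\sqrt X}\Big)^j,\qquad\text{so}\qquad|\hat y_j(x)|\le\Big(\frac{e^2m^2}{nj}\Big)^{j/2}.$$
Apply Lemma 1(b) with $Z\equiv k$ and put $\lambda=e^3m^2/n$. Then
$$|y_k|\le1+\sum_{j\ge2}(\lambda/j)^{j/2}\le1+\Big(\sum_{j\ge2}2^{-j}\Big)^{1/2}\Big(\sum_{j\ge2}\frac{(2\lambda)^j}{j!}\Big)^{1/2}\le1+\lambda e^\lambda\le e^{2\lambda}.$$
Finally, $2e^3<41$. ∎

**Lemma 3.** If $a\in[-1,1]^{n+1}$, then $E_m(P_a)\le5e^{-m^2/(21n)}$ for all $m\ge0$.

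*Proof.* Let $\phi(\theta)=P_a(\sin^2(\theta/2))$. Since $|\sin^2(\theta/2)|+|\cos^2(\theta/2)|=\cosh\operatorname{Im}\theta$, we have $|\phi(\theta)|\le e^{n(\operatorname{Im}\theta)^2/2}$. Cauchy's estimate with radius $\sqrt{r/n}$ gives $|\phi^{(r)}|\le(enr)^{r/2}$ on $\mathbb R$. By Favard's inequality,
$$E_m(P_a)\le\tfrac\pi2(m+1)^{-r}(enr)^{r/2}.$$
With $r=\lfloor m^2/(e^3n)\rfloor$ we obtain $E_m(P_a)\le\frac\pi2e^{-r}$, a bound that is trivial if $r=0$. The lemma follows. ∎

## 3. A quantizer of variable order: proof of Theorem B(a)

We use Güntürk's sparse feedback filters [8]; see also [5]. The additional observation is that the filters of all orders have a common majorant of small $\ell^1$ norm. The order can therefore change at every step without loss of stability.

**The filters.** Let $A=\lceil9/(1-\mu)\rceil\le10/(1-\mu)$, and let $d_i=1+Ai^2$ for $i\ge0$. For $r\ge0$ put
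$$h_{r,i}=\prod_{0\le l<r,\ l\ne i}\frac{d_l}{d_l-d_i}\quad(0\le i<r),\qquad h_{r,i}=0\quad(i\ge r).$$
We have $\prod_{l\ge1}(1+1/(Al^2))\le e^{2/A}$. For $1\le i<r$ we also have
$$\prod_{1\le l<r,\ l\ne i}\frac{l^2}{|l^2-i^2|}=\frac{2\,((r-1)!)^2}{(r-1-i)!\,(r-1+i)!}\le2.$$
Hence $|h_{r,0}|\le e^{2/A}$, and $|h_{r,i}|\le2e^{2/A}/(Ai^2)$ for $i\ge1$. It follows that
$$\sum_{i\ge0}\sup_r|h_{r,i}|\le e^{2/A}(1+4/A)\le e^{2(1-\mu)/3}\le2-\mu.\tag{7}$$

Define $D_r\phi(k)=\phi(k)-\sum_ih_{r,i}\phi(k+d_i)$. For $r\ge1$ this is the error at $k$ of Lagrange interpolation at $k+d_0,\dots,k+d_{r-1}$. In terms of divided differences,
$$D_r\phi(k)=(-1)^rd_0\cdots d_{r-1}\;\phi[k,k+d_0,\dots,k+d_{r-1}].$$
This divided difference is a convex combination of the numbers $\Delta^r\phi(k+j)/r!$, $j\ge0$, with weights independent of $k$. To see this, let $t_0,t_r$ be the extreme nodes, $S$ the other nodes, and $t$ a missing integer between $t_0$ and $t_r$. Then
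$$(t_r-t_0)\,\phi[t_0,S,t_r]=(t-t_0)\,\phi[t_0,S,t]+(t_r-t)\,\phi[t,S,t_r].$$
Both new node sets have smaller diameter, so iteration ends at consecutive nodes. Since $d_i\le A(i+1)^2$, we conclude that
$$\|D_r\phi\|_{\ell^1}\le A^rr!\,\|\Delta^r\phi\|_{\ell^1}\le(Ar)^r\|\Delta^r\phi\|_{\ell^1}.\tag{8}$$

**The algorithm.** Put $m_k=\min(k,n-k)$ and $r_k=\lfloor(m_k/(12A^2))^{1/3}\rfloor$. For $k=0,\dots,n$ define
$$w_k=y_k+\sum_{i:\,d_i\le k}h_{r_{k-d_i},\,i}\;v_{k-d_i},\qquad\sigma_k=\operatorname{sign}w_k,\qquad v_k=w_k-\sigma_k,$$
where $\operatorname{sign}0=1$. By (7) and induction, $|w_k|\le2$ and $|v_k|\le1$. With $p$ as in (5), rearranging gives
$$|P_y(x)-P_\sigma(x)|=\Big|\sum_{k=0}^nv_k\,D_{r_k}p(k)\Big|\le\sum_{k=0}^n|D_{r_k}p(k)|.\tag{9}$$

**The error.** Let $N=n\min(x,1-x)$, so that $N/2\le nX\le N$. The error is always at most $2$, so we may assume $N\ge1$.

First consider $k$ with $|k-nx|\le N/2$. Then $N/2\le m_k\le3N/2$. Hence $A^2r_k^3\le nX/4$ and $r_k\ge\lfloor\rho\rfloor$, where $\rho=(N/(24A^2))^{1/3}$. By (5) and (8), each order $r$ occurring here satisfies $\|D_rp\|_{\ell^1}\le2^{-r}$; this is trivial for $r=0$. Grouping by order, these $k$ contribute at most $4\cdot2^{-\rho}$ to (9).

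Now suppose $|k-nx|>N/2$. Then $m_k\le N+|k-nx|\le3|k-nx|$. For $i<r_k$,
$$d_i\le Ar_k^2\le m_k/12\le|k-nx|/4.$$
So $D_{r_k}p(k)$ involves only values $p(j)$ with $|j-nx|>3N/8$. By (7) and (2), these $k$ contribute at most
$$3\Pr(|Z-nx|>3N/8)\le6e^{-N/17}.$$

Finally, $\rho\ge((1-\mu)^2N/2400)^{1/3}$, $\ 2400^{-1/3}\log2>1/20$, and $N/17\ge N^{1/3}/20$. This proves Theorem B(a). ∎

## 4. Proof of Theorem C

**Upper bound.** Let $\mu'=(1+\mu)/2$, and fix $\varepsilon\in(0,1)$ with $\mu e^{41\varepsilon^2}<\mu'$. By enlarging $C$ we may assume $n\ge\varepsilon^{-2}$. Then $m_0=\lfloor\varepsilon\sqrt n\rfloor\ge\varepsilon\sqrt n/2$.

Let $\lambda=c_1n$, where $c_1>0$ is chosen below. Let $m_*$ be the least $m\le n$ with $E_m(f)>e^{-m^2/\lambda}$, or $m_*=n$ if there is none. Then
$$E:=E_{m_*}(f)\le\Omega(f;\lambda)+e^{-n/c_1}.$$
By Theorem B(a), it suffices to find $y$ with $\|y\|_\infty\le\mu'$ and $\|f-P_y\|\le2E$. Let $g_m$ be the best approximant to $f$ of degree at most $m$.

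If $m_*\le m_0$, take $P_y=\frac\mu{\mu+E}\,g_{m_*}$. Then $\|P_y\|\le\mu$ and $\|f-P_y\|\le2E$, and Lemma 2 gives $\|y\|_\infty\le\mu'$.

If $m_*>m_0$, put $m_i=\min(2^im_0,m_*)$ and take
$$P_y=g_{m_*}=g_{m_0}+\sum_{i:\,m_i<m_*}(g_{m_{i+1}}-g_{m_i}).$$
For $m_i<m_*$ we have $E_{m_i}(f)\le e^{-m_i^2/\lambda}$. Applying Lemma 2 to each term gives, for $c_1<1/164$,
$$\|y\|_\infty\le\mu e^{41\varepsilon^2}+3\sum_{i\ge0}\exp\big(-(c_1^{-1}-164)\,4^{i-1}\varepsilon^2\big).$$
This is at most $\mu'$ when $c_1=c_1(\mu)$ is small enough.

**Lower bound.** Suppose $E:=E_m(f;I)>e^{-m^2/(Cn)}$. Since $E\le\mu$, Lemma 3 gives, for every sign vector $\sigma$ and $C=C(\mu)$ large,
$$E_m(P_\sigma;I)\le5E^{C/21}\le5\mu^{C/21-1}E\le E/2.$$
Hence $\|f-P_\sigma\|_I\ge E/2$. ∎

## 5. The lower bound of order $\exp(-Cn^{1/3})$

We show that, among one-bit polynomials that are very small on an interval, a short block of signs determines all the signs belonging to that interval. The balance between (3) and a Gaussian loss in the next lemma is the one used in trace reconstruction [4, 11].

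**Lemma 4.** There are absolute constants $K\in\mathbb N$, $C_0$ and $N_0$ with the following property. Let $N_0\le N\le n/2$ and $1\le k_0\le N$. Let $a\in\{0,\pm1\}^{n+1}$ satisfy $a_{k_0}\ne0$ and $a_k=0$ for $k_0-KN^{2/3}\le k<k_0$. Then $|P_a(x)|\ge e^{-C_0N^{1/3}}$ for some $x$ with $k_0-N^{2/3}\le nx\le k_0$.

*Proof.* Put $x_0=k_0/n$ and $\delta=N^{-1/3}\le1/2$. Since $k_0$ is the mode of $\mathrm{Bin}(n,x_0)$, inequality (3) applies to
$$F(\zeta)=\sum_{i=0}^{n-k_0}a_{k_0+i}\,\frac{p_{n,k_0+i}(x_0)}{p_{n,k_0}(x_0)}\,\zeta^i.$$
Choose $\zeta\in[1-\delta,1]$ with $|F(\zeta)|\ge e^{-c_0N^{1/3}}$, and put $x=x_0\zeta/(1-x_0+x_0\zeta)$. Then $k_0-N^{2/3}\le nx\le k_0$ and
$$p_{n,k}(x)=p_{n,k}(x_0)\,\zeta^k(1-x_0+x_0\zeta)^{-n}.$$
It follows that $\sum_{k\ge k_0}a_kp_{n,k}(x)=p_{n,k_0}(x)F(\zeta)$.

By Chebyshev's inequality, $p_{n,k_0}(x_0)\ge c/\sqrt N$. So for large $N$,
$$p_{n,k_0}(x)\ge p_{n,k_0}(x_0)\,(\zeta e^{1-\zeta})^{k_0}\ge cN^{-1/2}e^{-N\delta^2}\ge e^{-2N^{1/3}}.$$
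By (2), the terms of $P_a(x)$ with $k<k_0$ contribute at most $2\exp(-(K-1)^2N^{1/3}/3)$ for large $N$. Choose $K$ with $(K-1)^2/3\ge c_0+3$, and take $C_0=c_0+3$. ∎

**Proposition 5.** Let $0<\theta<1$, $R\ge1$ and $\varepsilon>0$. There are $C,N_1$, depending only on these parameters, with the following property. Whenever $N_1\le N\le n/2$, some real polynomial
$$f(x)=\sum_{0\le j<N^{1/3}}f_j\,(nx/N)^j,\qquad\sum_j|f_j|R^j\le\varepsilon,$$
satisfies $\mathcal E_n(f;[\theta N/n,N/n])\ge e^{-CN^{1/3}}$.

*Proof.* Let $I=[\theta N/n,N/n]$, let $I'$ be its middle third, and let $m=\lceil N^{1/3}\rceil$. Consider the $2^{(K+1)m^2}$ polynomials
$$f(x)=\eta\sum_{j<m}b_j(nx/N)^j,\qquad b_j\in\mathbb Z,\quad0\le b_j<2^{(K+1)m}.$$
Here $\eta=e^{-C_1m}$, with $C_1$ so large that all of them satisfy
$$\sum_j|f_j|R^j\le\min\big(\varepsilon,\tfrac13e^{-C_0N^{1/3}}\big).$$
A monic polynomial of degree $j$ has norm at least $(\ell/4)^j$ on an interval of length $\ell$. So distinct members of the family are at distance at least $\rho=\eta\,((1-\theta)/12)^m$ in $C(I')$.

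Suppose that every member has a one-bit approximant on $I$ with error at most $\rho/3$. Each of these approximants has norm less than $e^{-C_0N^{1/3}}$ on $I$. The block $[\theta N,\theta N+KN^{2/3}]$ contains fewer than $(K+1)m^2$ integers. Hence two distinct members $f,\tilde f$ have sign vectors $\sigma,\tilde\sigma$ that agree on this block.

Let $a=(\sigma-\tilde\sigma)/2$, so that $\|P_a\|_I<e^{-C_0N^{1/3}}$. Then $a_k=0$ for all $k\in[\theta N,N]$. Otherwise the first index in this range with $a_k\neq0$ would contradict Lemma 4.

By (2), $\|P_\sigma-P_{\tilde\sigma}\|_{I'}\le4e^{-cN}<\rho/3$ for large $N$. This gives $\|f-\tilde f\|_{I'}<\rho$, a contradiction. Hence some member has $\mathcal E_n(f;I)>\rho/3\ge e^{-CN^{1/3}}$. ∎

**Proof of Theorem B(b).** Apply Proposition 5 with $N=nt$, $\theta=1/2$, $R=2$ and $\varepsilon=\mu$, and write $f=P_a$. The $k$th Bernstein coefficient of $x^j$ is $\binom kj/\binom nj\le(k/n)^j$. So $|a_k|\le\mu$ for $k\le2N$, while for $k>2N$,
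$$|a_k|\le(k/2N)^{N^{1/3}}\le2^{k-2N}.$$
Let $y_k=a_k$ for $k\le2N$ and $y_k=0$ otherwise. For $0\le x\le t$,
$$|f(x)-P_y(x)|\le2^{-2N}(1+x)^n\le(e/4)^N.$$
For large $N$ this is less than half the lower bound in Proposition 5. ∎

## 6. Proof of Theorem A

We may assume that $n$ is large.

**Upper bounds.** We estimate $\Omega(f;cn)$ and apply Theorem C. Suppose $E_m(f)>e^{-m^2/(cn)}$. Since $E_m(f)\le\mu$, we have $m\gtrsim\sqrt n$.

In (i), Jackson's theorem gives $e^{-m^2/(cn)}<E_m(f)\lesssim m^{-s}\lesssim n^{-s/2}$. Hence $m\gtrsim\sqrt{n\log n}$, and so $E_m(f)\lesssim(n\log n)^{-s/2}$.

In (ii), we get $m^2/(cn)>bm^\beta-\log B\ge bm^\beta/2$. Hence $m\gtrsim n^{1/(2-\beta)}$, and so $E_m(f)\le\exp(-c'n^{\beta/(2-\beta)})$.

**Lower bounds.** By Lemma 3, for every $m$,
$$\mathcal E_n(f;I)\ge E_m(f;I)-5e^{-m^2/(21n)}.\tag{10}$$
Put $\varepsilon=\min(\mu,B/2)$.

For (i), let $m=\lceil\sqrt{21sn\log n}\,\rceil$, $\omega=(m+2)\pi/|I|$ and $f(x)=\varepsilon\omega^{-s}\cos\omega x$. Then $f\in\mathcal H^s$, and $E_m(f;I)=\varepsilon\omega^{-s}$ by the alternation theorem. So (10) gives $\mathcal E_n(f;I)\ge c(n\log n)^{-s/2}-5n^{-s}$.

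For (ii), choose an integer $q=q(I)$ such that, for every $m\ge1$, the Chebyshev polynomial $T_{qm}(2x-1)$ has at least $m+2$ extrema in $I$. The function $f(x)=\varepsilon e^{-b(qm)^\beta}T_{qm}(2x-1)$ lies in $\mathcal G^\beta$ and has $E_m(f;I)=\varepsilon e^{-b(qm)^\beta}$. Taking $m=\lceil Cn^{1/(2-\beta)}\rceil$ with $C$ large, (10) gives the lower bound $\exp(-C'n^{\beta/(2-\beta)})$.

It remains to prove the lower bound $\exp(-Cn^{1/3})$. By the symmetry $x\mapsto1-x$, we may assume that $I\supset[\theta t,t]$ for some $0<t\le1/2$ and $0<\theta<1$. Apply Proposition 5 with $N=nt$ and $R=e^b/t$. The resulting polynomial $\sum a_jx^j$ satisfies $\sum|a_j|e^{bj}\le\varepsilon$. Truncating it shows that it lies in $\mathcal G^1\subset\mathcal G^\beta$. ∎

**Remark 1 (the hypothesis $\mu<1$ is necessary).** Let $f\equiv1-1/(4\sqrt n)$. Chebyshev's inequality gives $p_{n,k}(k/n)\ge1/(4\sqrt n)$. If $\sigma_k=-1$ for some $k/n\in I$, then $P_\sigma(k/n)\le1-1/(2\sqrt n)$. Otherwise $P_\sigma\ge1-4e^{-cn}$ at the midpoint of $I$. Hence $\mathcal E_n(f;I)\ge1/(5\sqrt n)$ for large $n$.

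**Remark 2 (several variables).** The same argument improves the multivariate theorem of [10]. Let $f\in C^s([0,1]^d)$ with $|f|\le\mu<1$. Let $g_m$ be a best approximant of degree at most $m$ in each variable, so that $\|f-g_m\|\lesssim m^{-s}$. Take $m_0=\lfloor\varepsilon\sqrt n\rfloor$ and $m=\lfloor\sqrt{sn\log n/(164d)}\rfloor$.

Apply Lemma 2 in each variable to $g_{m_0}$ and to $g_m-g_{m_0}$. The tensor Bernstein coefficients of $g_m$ are then bounded by $\mu e^{41d\varepsilon^2}+O(n^{-s/4})$. This is at most $(1+\mu)/2$ for small $\varepsilon$ and large $n$. As in [10], quantize along each line in one coordinate direction $\ell$, now using Theorem B(a). Since the basis is a partition of unity in the other variables, the total error is at most
$$C(n\log n)^{-s/2}+10\exp\big(-c\,(nx_\ell(1-x_\ell))^{1/3}\big).$$

## 7. Saturation: proof of Theorem D

The implication $2\Rightarrow1$ is clear. For $3\Rightarrow2$, take a periodic sign sequence with mean $f$ and period $q$. Write $\sigma_k=\sum_{\zeta^q=1}c_\zeta\zeta^k$, so that $c_1=f$. Then
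$$P_\sigma(x)=\sum_\zeta c_\zeta(1-x+x\zeta)^n,$$
and every term with $\zeta\ne1$ decays geometrically on $I$.

The proof of $1\Rightarrow3$ is inspired by the Szegő–Helson theorem, which says that a finitely valued sequence with a spectral gap is periodic (see [2]), and by the classical method of integer Hankel determinants. Here the sequences are finite and the gap is only approximate.

A polynomial $V=\sum V_iz^i$ acts on sequences by $(Va)_k=\sum V_ia_{k+i}$, and we write $\|V\|_1=\sum|V_i|$. We say that a statement holds *in the bulk* if, for each compact interval $J\subset\operatorname{int}I$, it holds for all $k\in nJ$ once $n$ is large. This notion is unaffected by shifts of size $o(n)$. Throughout this section $n$ is large.

### A translation-invariant low-pass filter

**Lemma 6.** Let $n^{1/4}\le\Lambda\le n^{1/2}$. There is a polynomial $w$ with nonnegative coefficients, $w(1)=1$ and $\deg w\le2\sqrt{n\Lambda}$ that has the following properties.

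(a) $|w(e^{i\theta})|\ge e^{-n\theta^2}-e^{-\Lambda}$ for $|\theta|\le1$.

(b) If $a\in[-2,2]^{n+1}$ and $\|P_a\|_I\le e^{-\Lambda}$, then $|(wa)_k|\le e^{-c\Lambda}$ in the bulk, where $c=c(I)>0$.

*Proof.* Let $\eta=\operatorname{dist}(I,\{0,1\})$, $h=\lfloor\eta n\rfloor$ and $\ell=\lfloor\sqrt{n\Lambda}\rfloor$. Let $Y+h\sim\mathrm{Bin}(2h,1/2)$, and put
$$w(z)=\mathbb E\big[z^{\ell+Y}\ \big|\ |Y|\le\ell\big].$$
Hoeffding's inequality gives $\Pr(|Y|>\ell)\le2e^{-2\Lambda}$. So the conditioning changes the expectation of any function bounded by $2$ by at most $e^{-\Lambda}$. Since $\mathbb Ee^{i\theta Y}=\cos^{2h}(\theta/2)\ge e^{-n\theta^2}$ for $|\theta|\le1$, part (a) follows.

For (b), it suffices to bound $\mathbb Ea_{k+Y}$ in the bulk. Put $x=k/n$ and $g(z)=P_a(x+z\sqrt{X/n})$. Then $|g|\le e^{-\Lambda}$ on $[-\sqrt\Lambda,\sqrt\Lambda]$. By (6), $|g(z)|\le2e^{|z|^2/2}$ on $\mathbb C$.

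Consider the upper and lower half-discs of radius $\sqrt\Lambda$. In each, the harmonic measure of the semicircle at $z$ is
$$\frac2\pi\Big|\arg\frac{\sqrt\Lambda+z}{\sqrt\Lambda-z}\Big|.$$
For $|z|\le\sqrt\Lambda/3$ this is at most $\frac4\pi\arctan\frac13<\frac12$. The two-constants theorem therefore gives $|g|\le2e^{-\Lambda/4}$ on that disc. By Cauchy's estimate and $\binom nj\ge(n/j)^j$,
$$|\hat a_j(x)|\le2e^{-\Lambda/4}(9j/\Lambda)^{j/2}\le2e^{-\Lambda/4}\qquad(0\le j\le\Lambda/9).$$
For the remaining $j$ we have $|\hat a_j(x)|\le2$, by Lemma 1(a).

The variable $k+Y$ is a sum of $n$ independent Bernoulli variables: $k-h$ of them equal $1$, $2h$ are fair, and the rest equal $0$. Its variance is $h/2$, so $\kappa\le1-2h/n\le1-\eta$. By Lemma 1(b),
$$|\mathbb Ea_{k+Y}|\le C\sqrt{n+1}\,\big(e^{-\Lambda/4}+(1-\eta)^{\Lambda/18}\big).$$
This proves (b). ∎

Now assume statement 1. Put $L_n=n^{1/3}\log^2n$, and choose sign vectors $\sigma^{(n)}$ with $\|f-P_{\sigma^{(n)}}\|_I\le e^{-L_n}$. Write $\sigma=\sigma^{(n)}$. Fix a compact interval $J\subset\operatorname{int}I$ of positive length. It suffices to show that $f$ is a rational constant on $J$. Set
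$$\Lambda=n^{1/3}(\log n)^{9/5},\qquad t=\lceil n^{1/3}(\log n)^{3/4}\rceil,\qquad\delta=\sqrt{t/n},\qquad d=\lceil3\sqrt{n\Lambda}\,\rceil.$$
Thus $d\asymp n^{2/3}(\log n)^{9/10}$.

### Step 1. An approximate spectral gap

We construct a real polynomial $F$ of degree at most $d$ such that
$$|(F\sigma)_k|\le1\ \text{ in the bulk},\qquad\int_0^{2\pi}\log\big(1+|F(e^{i\theta})|^2\big)\frac{d\theta}{2\pi}\ge\frac{(\log n)^{9/8}}\pi.\tag{11}$$

Let $n'=\lfloor n/\sqrt{\log n}\rfloor$, and define $y\in\mathbb R^{n+1}$ by $P_y=P_{\sigma^{(n')}}$. Raising the order from $n$ to $n+1$ replaces Bernstein coefficients $a_k$ by
$$\frac{k\,a_{k-1}+(n+1-k)\,a_k}{n+1}.\tag{12}$$
These are convex combinations, so $\|y\|_\infty\le1$. Since $L_{n'}\sim n^{1/3}(\log n)^{11/6}$ and $11/6>9/5$, we have $\|P_{\sigma-y}\|_I\le e^{-\Lambda}$.

By Lemma 1(a) at order $n'$,
$$|\hat y_j(x)|\le\binom{n'}j^{1/2}\binom nj^{-1/2}\le(n'/n)^{j/2}.$$
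Apply Lemma 1(b) to $\Delta^ty$, with $Z\equiv k$ and $x=k/(n-t)$. Use (4), together with $\binom{t+j}t\le2^{t+j}$ and $\binom nt\ge(n/t)^t$. In the bulk this gives
$$|\Delta^ty_k|\le\Big(\frac{\delta^2}X\Big)^{t/2}\sum_{j\ge0}e^{j/2}\Big(\frac{2n'}n\Big)^{(t+j)/2}\le\tfrac12(e^{-7}\delta)^t,$$
because $n'/n\to0$.

Take $w$ from Lemma 6 and put
$$F(z)=\big(e^7(z-1)/\delta\big)^t\,w(z).$$
In the bulk we have $|(Fy)_k|\le1/2$. Since $t\log n=o(\Lambda)$, we also have
$$|(F(\sigma-y))_k|\le(2e^7/\delta)^te^{-c\Lambda}\le1/2.$$
For $\delta\le\theta\le2\delta$, Lemma 6(a) gives
$$|F(e^{i\theta})|\ge(e^7/2)^t(e^{-4t}-e^{-\Lambda})\ge e^t.$$
So the integral in (11) is at least $\delta t/\pi\ge(\log n)^{9/8}/\pi$. This proves (11).

### Step 2. An exact recurrence

Take a compact interval $J'\subset\operatorname{int}I$ with $J\subset\operatorname{int}J'$. Let $H$ be the matrix with rows $(\sigma_k,\dots,\sigma_{k+2d-1})$, $k\in nJ'$. Let $S$ be the $2d\times d$ matrix whose columns are the coefficient vectors of $z^iF$, $0\le i<d$. Put $T=[\,\mathrm{Id}_{2d}\ \ S\,]$.

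By (11), all entries of $HT$ have modulus at most $1$. So the $2d$ nonnegative eigenvalues of $H^{\mathsf T}H\,TT^{\mathsf T}$ have sum at most $3dn$. By the AM–GM inequality,
$$\det(H^{\mathsf T}H)\,\det(TT^{\mathsf T})\le(2n)^{2d}.$$

Next, $\det(TT^{\mathsf T})=\det(\mathrm{Id}_d+S^{\mathsf T}S)$. This is the Gram determinant of $1,z,\dots,z^{d-1}$ on the unit circle with weight $\phi=1+|F|^2$. By Gram–Schmidt, it is a product of $d$ integrals $\int|g|^2\phi\,\frac{d\theta}{2\pi}$ with $g$ monic. By Jensen's inequality and $\int\log|g|\ge0$, each is at least $\exp\int\log\phi\,\frac{d\theta}{2\pi}$. Hence
$$0\le\det(H^{\mathsf T}H)\le\exp\Big(2d\log(2n)-\frac d\pi(\log n)^{9/8}\Big)<1.$$
This determinant is an integer, so it is zero.

Thus a nonzero rational polynomial of degree less than $2d$ annihilates $\sigma$ on $nJ'$. After division by a power of $z$, it has nonzero constant term and annihilates $\sigma$ on $nJ$. Running this recurrence in both directions gives a sequence $u\in\mathbb Q^{\mathbb Z}$ with $u_k=\sigma_k$ for $k\in nJ$.

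Let $Q\in\mathbb Z[z]$ be a primitive polynomial of least degree with $Qu=0$. Its degree $r$ satisfies $1\le r<2d$, and $Q(0)\ne0$.

### Step 3. The roots of $Q$ are roots of unity

Let $k_0$ be the first integer in $nJ$, and put $H_j=(u_{k_0+j+i+l})_{0\le i,l<r}$. The matrix $H_0$ is invertible. Indeed, a rational kernel vector would give a nonzero $V$ of degree less than $r$ such that $Vu$ vanishes at $r$ consecutive points. Since $Q(Vu)=0$, this forces $Vu=0$, contrary to minimality.

We have $H_j=\Gamma^jH_0$, where $\Gamma$ is the companion matrix of $Q$. If $\alpha_1,\dots,\alpha_r$ are the roots of $Q$, then
$$\chi(z):=\det(zH_0-H_j)=\det H_0\,\prod_i(z-\alpha_i^j).$$
Take $j=\lfloor n|J|/2\rfloor$. Both matrices then have entries $\pm1$. So $\chi\in\mathbb Z[z]$, and Hadamard's inequality on the unit circle gives $\mathsf M(\chi)\le(4r)^{r/2}$.

Let $\mathrm{ht}$ be the absolute logarithmic Weil height. For a nonzero integer polynomial, $\log\mathsf M$ equals the logarithm of the content plus the sum of the heights of the roots. Since $\mathrm{ht}(\alpha^j)=j\,\mathrm{ht}(\alpha)$,
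$$j\log\mathsf M(Q)=\sum_i\mathrm{ht}(\alpha_i^j)\le\log\mathsf M(\chi)\le\tfrac r2\log(4r).$$
Thus $\log\mathsf M(Q)\le n^{-1/4}$. By Dobrowolski's theorem, every irreducible factor of $Q$ is cyclotomic, so $Q=\pm\prod_q\Phi_q^{m_q}$.

It follows that $u_k=\sum_\zeta R_\zeta(k)\zeta^k$, a finite sum over roots of unity with uniquely determined polynomials $R_\zeta$. Call $R=R_1$ the *polynomial part* of $u$. Its degree is less than $2d$. Define
$$G_n(x)=\sum_{k=0}^nR(k)\,p_{n,k}(x)=\sum_j\binom nj\,\Delta^jR(0)\,x^j.\tag{13}$$

### Step 4. $G_n$ does not depend on $n$

Let $u^+,Q^+,R^+$ be the corresponding objects for $n+1$, and put
$$b_k=k\,u_{k-1}+(n+1-k)\,u_k-(n+1)\,u^+_k\qquad(k\in\mathbb Z).$$
This sequence is annihilated by $Q^2Q^+$, which has degree less than $6d$ and nonzero constant term. Its polynomial part is
$$\Pi(k)=k\,R(k-1)+(n+1-k)\,R(k)-(n+1)\,R^+(k).$$
By (12), $G_n=G_{n+1}$ will follow if we show that $\Pi=0$.

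Define $a\in[-2,2]^{n+2}$ by $P_a=P_{\sigma^{(n)}}-P_{\sigma^{(n+1)}}$. Let $k_1$ be an integer nearest the midpoint of $nJ$. For $|k-k_1|\le n|J|/4$, the number $b_k$ is an integer and equals $(n+1)a_k$.

We first find an annihilator of $b$ with small coefficients. Let $D=\lceil30d\log n\rceil$. As $V$ ranges over the $2^D$ polynomials of degree less than $D$ with coefficients in $\{0,1\}$, the vector $((Vb)_{k_1+i})_{0\le i<6d}$ takes at most
$$(4(n+1)D+1)^{6d}\le n^{12d}<2^D$$
values. Subtracting two polynomials with the same vector gives a nonzero $V$, with coefficients in $\{0,\pm1\}$, such that $Vb$ vanishes at $6d$ consecutive points. Hence $Vb=0$ on $\mathbb Z$. We may assume $V(0)\ne0$.

Write $V=(z-1)^\nu U$ with $U(1)\ne0$. As in [1], we have $\nu\le C\sqrt D$. Indeed, if $\nu\ge1$, Taylor's formula gives $|V|\le\varepsilon^\nu D\binom D\nu\le De^{-\nu}$ on $[1-\varepsilon,1]$, where $\varepsilon=\nu/(e^2D)$. Then (3) yields $\nu\le\log D+c_0e^2D/\nu$.

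Suppose $\Pi\ne0$, and let $s=\deg\Pi$. Since $\Delta^\nu Ub=0$, the sequence $Ub$ is a polynomial of degree less than $\nu$. It therefore equals its polynomial part $U\Pi$, which has degree $s$ because $U(1)\ne0$. So $s<\nu$, and
$$V^*=(z-1)^sU=V/(z-1)^{\nu-s}\in\mathbb Z[z]$$
maps $b$ to a nonzero constant sequence. Evaluation at $k_1$ shows that this constant is an integer.

Each division by $z-1$ multiplies $\|\cdot\|_1$ by at most $D$. Therefore
$$\log\|V^*\|_1\le(\nu+1)\log D\le Cn^{1/3}(\log n)^{39/20}=o(L_n).$$
Now apply Lemma 6 to $a$ at order $n+1$, with $L_n/2$ in place of $\Lambda$. The resulting filter $w^*$ preserves constants, so
$$1\le|(V^*w^*b)_{k_1}|\le\|V^*\|_1\,(n+1)\,e^{-cL_n/2}<1.$$
This contradiction shows that $\Pi=0$. Hence $G_n$ equals a fixed polynomial $G$ for all large $n$.

### Step 5. $G$ is a rational constant

Put
$$W(z)=\prod_{q\ge2}\Big(\frac{1+z+\dots+z^{q-1}}q\Big)^{m_q}.$$
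This polynomial has nonnegative coefficients and $W(1)=1$. Euler's function satisfies $q\le C\varphi(q)\log(2\varphi(q))$, and $\sum m_q\varphi(q)<2d$. Hence $\sum qm_q\le Cd\log d=o(n)$. In particular $\deg W=o(n)$, and every $q$ with $m_q>0$ is less than $n$.

Since $W$ is divisible by $\prod_{q\ge2}\Phi_q^{m_q}$, we have $Wu=WR$. The polynomial $WR$ has the same degree and leading coefficient as $R$.

Suppose $\deg G=s\ge1$, and let $\gamma\ne0$ be the leading coefficient of $G$. By (13), $\deg R=s$ and
$$\gamma=\binom ns\Delta^sR=\binom ns\,(\Delta^sW\sigma)_{k_1}.$$
The last factor is rational, with denominator dividing $\prod q^{m_q}$. If $n$ is prime, this denominator is coprime to $n$, while $n$ divides $\binom ns$. So every large prime divides the numerator of the fixed nonzero rational number $\gamma$, which is impossible.

Hence $G$ is a constant $\gamma$, and $R\equiv\gamma$ by (13). Moreover $\gamma=(W\sigma)_{k_1}$ is rational and lies in $[-1,1]$.

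### Step 6. $f=\gamma$ on $J$

Let $J_0\subset\operatorname{int}J$ be a compact interval. Sum the identity $(W\sigma)_k=\gamma$ over $k\in nJ_0$. Since $W$ averages shifts of size $o(n)$,
$$\frac1{n+1}\sum_{k\in nJ_0}\sigma^{(n)}_k\longrightarrow\gamma\,|J_0|.$$
The left side is the integral over $[0,1]$ of $\sum_{k\in nJ_0}\sigma_k^{(n)}p_{n,k}$. This function is bounded by $1$. By (2) and statement 1, it converges to $f$ on $\operatorname{int}J_0$ and to $0$ outside $J_0$. Dominated convergence gives $\int_{J_0}f=\gamma|J_0|$.

Since $J_0$ is arbitrary, $f=\gamma$ on $J$. Since $J$ is arbitrary and $f$ is continuous, $f$ is a rational constant in $[-1,1]$ on all of $I$. ∎
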